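# Growth of dynamical Lie algebras of translation-invariant spin chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathfrak g_n$ be the Lie algebra generated by the translates of finitely many local Hermitian operators on a chain of $n$ spins. For two-site Pauli generators, $\dim\mathfrak g_n$ is known to grow linearly, quadratically or exponentially. We show that for general generators $\dim\mathfrak g_n$ can equal $2^{m(n)}$, up to a polynomial factor, for any nondecreasing function $m(n)=O(n)$ computable in logarithmic space. In particular intermediate growth occurs, also on qubits. The possible exponential rates and stretching exponents are determined exactly. We also prove that it is undecidable whether the growth is polynomial or exponential, even for nearest-neighbour interactions between spins of a fixed dimension.

## 1. Introduction

Let $h_1,\dots,h_s$ be Hermitian operators, each acting on a fixed number of consecutive factors of $(\mathbb C^q)^{\otimes n}$. Their translates generate the **dynamical Lie algebra** $\mathfrak g_n$. Summing the translates of each $h_j$ gives $s$ global Hamiltonians, which generate a subalgebra $\mathfrak k_n$. These algebras describe the unitary operators that can be reached by controlling the chain [D]. The dimensions of their simple ideals enter the variance formula for deep variational circuits [R]. A basic problem is therefore to find how they can grow with $n$.

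Wiersema, Kökcü, Kemper and Bakalov [WKKB] classified the algebras $\mathfrak g_n$ generated by two-site Pauli strings on qubits, and found only linear, quadratic and exponential growth. Other interaction graphs were treated in [KWKB]. Aguilar, Cichy, Eisert and Bittel [ACEB] proved that, up to direct sums, every Lie algebra generated by Pauli strings is free-fermionic or exponentially large; see also Cuypers [Cu] and Gargiulo, Herringer and Zeier [GHZ]. Bärligea, Sims-Goh and Kottmann [BSK] studied polynomial-dimensional algebras outside the free-fermionic class.

The concluding section of [ACEB] asks whether the restrictions found there hold for more general operators, such as linear combinations of Pauli strings, and whether the resulting algebras can be identified in a similar way. If the generators may depend freely on $n$, intermediate sizes are obtained by acting on only some of the spins. The substantial case is that of a fixed list of local operators and all their translates. To our knowledge, no example of intermediate growth was known in this case.

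Our purpose is to show that the polynomial–exponential alternative fails for such systems, to determine the growth rates that occur instead, and to prove that no algorithm can tell the two extremes apart.

The sections are organized in the following way.

In Section 2 we fix the definitions and recall the simulation of logarithmic space by pebble automata.

In Section 3 we prove the realization theorem (Theorem 3.5). For each nondecreasing $m(n)=O(n)$ computable in logarithmic space, we construct a one-site field and a nearest-neighbour interaction with
$$2^{m(n)}\le \dim\mathfrak k_n\le\dim\mathfrak g_n\le n^C2^{m(n)}.$$
The lower bound comes from a single simple ideal. We deduce that the limits of $\frac1n\log_2\dim\mathfrak g_n$ are exactly the nonnegative limit-computable numbers, and that the limits of $\log\log\dim\mathfrak g_n/\log n$ are exactly the limit-computable numbers in $[0,1]$ (Theorem 3.7). The examples are then transferred to qubits (Proposition 3.8).

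In Section 4 we construct a one-parameter family of nearest-neighbour interactions whose growth is polynomial on a prescribed recursively enumerable set of parameters and exponential elsewhere (Theorem 4.1).

The encoding of a moving head by local rules is taken from Hamiltonian complexity theory [AGIK, GI]. The idea of supplying an integer to a chain of fixed local dimension through an angle is due to Cubitt, Perez-Garcia and Wolf [CPW]. Theorem 3.7 is an analogue of results of Hochman and Meyerovitch [HM, Me] on shifts of finite type.

The difficulty in our setting is that no energy penalty or initial state selects the correct computations. All configurations contribute to the Lie algebra, and each rule acts in both directions. We therefore use a machine with only polynomially many configurations, which passes over quantum registers without acting on them. It is arranged so that even an incorrectly started run can act on only a few registers.

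## 2. Spin chains and pebble automata

We write $[a,b]=\{x\in\mathbb Z\mid a\le x\le b\}$ and $\mathbb N=\{1,2,\dots\}$. All Lie algebras are complex.

**Definition 2.1.** A **local system** is a finite list of Hermitian operators $h_j$ on $(\mathbb C^q)^{\otimes\rho_j}$. For $i\in[1,n-\rho_j+1]$, let $h_j(i)$ be the operator on $(\mathbb C^q)^{\otimes n}$ acting as $h_j$ on the sites $[i,i+\rho_j-1]$. Let $\mathfrak g_n$ be the Lie algebra generated by all $h_j(i)$, and $\mathfrak k_n$ the one generated by the sums $\sum_i h_j(i)$. A **nearest-neighbour pair** is a local system $(f,h)$ with $f$ diagonal on $\mathbb C^q$ and $h$ acting on $\mathbb C^q\otimes\mathbb C^q$.

These algebras are the complexifications of the compact Lie algebras generated by $\sqrt{-1}$ times the same operators. So they are reductive and closed under adjoints. Clearly $\dim\mathfrak g_n$ is nondecreasing and at most $q^{2n}$.

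For a reductive Lie algebra $\mathfrak a$, let $\lambda(\mathfrak a)$ be the largest dimension of a simple ideal, or $0$ if there is none. If a subalgebra of $\mathfrak a$ has a simple quotient $\mathfrak s$, then $\mathfrak s$ embeds in $\mathfrak a$ by Levi's theorem. Hence it embeds in a simple ideal, and $\lambda(\mathfrak a)\ge\dim\mathfrak s$. In particular,
$$\dim\mathfrak k_n\ \text{ and }\ \lambda(\mathfrak g_n)\ \text{ both lie between }\ \lambda(\mathfrak k_n)\ \text{ and }\ \dim\mathfrak g_n. \tag{2.1}$$

**Lemma 2.2.** *For every local system, $\dim\mathfrak g_n$ and $\dim\mathfrak k_n$ are computable functions of $n$.*

*Proof.* The matrix entries generate a finitely generated extension of $\mathbb Q$. Such a field has a presentation with computable arithmetic and decidable equality. Over this field, adjoin brackets until the span stops growing. The dimension is unchanged by extension of scalars to $\mathbb C$. ∎

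**Definition 2.3.** An **automaton** consists of a finite set $Q$ of states, a finite set $\mathcal P$ of pebbles, and a set of instructions $(p,S;p',\varepsilon,S')$, where
$$p,p'\in Q,\quad p\ne p',\quad \varepsilon=\pm1,\quad S'\subset S\subset\mathcal P.$$
It is **deterministic** if each $(p,S)$ begins at most one instruction.

A **configuration of length $k$** consists of a state, a position in $[1,k]$ for the head, and a position in $[0,k+1]$ for each pebble. The instruction above applies when the state is $p$ and $S$ is the set of pebbles on the cell of the head. It moves the head and the pebbles in $S'$ by $\varepsilon$, and changes the state to $p'$. This is a **step**, and it is allowed only if the head stays in $[1,k]$.

Pebbles at $0$ or $k+1$ are thus out of reach. The number of configurations of length $k$ is
$$N_k=|Q|\,k\,(k+2)^{|\mathcal P|}.$$

We shall describe deterministic automata in words. The requirements that the head moves and that the state changes are harmless. A stationary instruction can be merged with the next one, and a repeated state can be replaced by two alternating copies.

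Deterministic two-way automata with finitely many pebbles accept exactly the languages decidable in logarithmic space. We need this classical fact in the following form.

**Theorem 2.4 ([RS], see also [H]).** *Let $\Phi(k,y)$, where $k\ge2$ and $0\le y<k$, be a predicate decidable in work space $O(\log k)$. Then there is a deterministic automaton with the following property. Suppose that three designated pebbles lie at $a$, $a+y$ and $a+k-1$, and that the head and the other pebbles start at $a+y$. The automaton stays in $[a,a+k-1]$ and does not move the designated pebbles. It finally returns the head and the other pebbles to $a+y$, in a state that records the value of $\Phi(k,y)$.*

Here the input is a word of length $k$ with one marked cell. The work tape is stored in the distances of finitely many pebbles from $a$.

## 3. Realization of growth functions

We first attach a nearest-neighbour pair to an arbitrary automaton, not necessarily deterministic.

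A **letter** has one track for the head, with an entry in $Q\sqcup\{L,R\}$, and one track for each pebble, with an entry in $\{\bullet,L,R\}$. A configuration of length $k$ is written as a word of length $k$. On each track we put the state or $\bullet$ at the position of the object, $L$ to its left, and $R$ to its right.

Let $*$ stand for a state or $\bullet$. Call two neighbouring letters a **legal pair** if on every track they read $LL$, $L*$, $*R$ or $RR$. The configurations are precisely the words that contain a state and have all their pairs legal.

Let $\Gamma_k$ be the undirected graph on the configurations of length $k$ whose edges are the steps. A **move** is an ordered pair $\mu=(u,v)$ of adjacent vertices of $\Gamma_2$, and we put $\mu^{-1}=(v,u)$. Traversing an edge of $\Gamma_k$ is the same as applying a move to two neighbouring letters.

On each track a move either does nothing or interchanges $*R$ and $L*$. Both $x*$ and $xL$ are legal exactly when $x=L$. Both $Rx$ and $*x$ are legal exactly when $x=R$. Consequently,
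$$\text{a move applied to any word does not change which of its pairs are legal.}\tag{3.1}$$

Choose a nonzero finite-dimensional Hilbert space $F_\sigma$ for each letter $\sigma$, and take $\mathbb C^q=\bigoplus_\sigma F_\sigma$. For a word $w$, put $F_w=\bigotimes_iF_{w_i}$. For each move $\mu=(u,v)$ choose a linear map $A_\mu:F_u\to F_v$, extended by zero, in such a way that $A_{\mu^{-1}}=A_\mu^*$. Number the letters by distinct integers $\nu(\sigma)\ge0$, and define
$$f|_{F_\sigma}=3^{\nu(\sigma)},\qquad h=\sum_\mu A_\mu .\tag{3.2}$$

Let $V_k=\bigoplus_{c\in\Gamma_k}F_c$. Let $\mathcal A_k\subset\operatorname{End}V_k$ be the associative algebra generated by the projections onto the $F_c$ and the restrictions of the $A_\mu(i)$.

**Lemma 3.1.** *For the pair (3.2), $\dim\mathfrak g_n\le n+n\sum_{k=2}^n\dim\mathcal A_k$.*

*Proof.* The algebra $\mathfrak g_n$ is spanned by the $f(i)$ and the right-nested commutators $X$ of generators that involve at least one $h(i)$. If $X\neq0$, each new generator overlaps one of the earlier ones. So the indices of the $h(i)$ in $X$ fill an interval $[a,b-1]$, and those of the $f(i)$ lie in $[a,b]$. Regard $X$ as an operator on these $k=b-a+1$ sites.

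Let $\Pi_i$ be the projection onto the words whose pair $(i,i+1)$ is legal. By (3.1) it commutes with all generators, and $h(i)=h(i)\Pi_i$. Hence $X=X\Pi_a\cdots\Pi_{b-1}$. Also $X$ kills $F_w$ if $w$ contains no state. Thus $X$ vanishes on $V_k^\perp$, and its restriction to $V_k$ lies in $\mathcal A_k$. There are at most $n$ intervals of each length. ∎

**Lemma 3.2.** *Let $c_0,c_1,\dots,c_N$ be a walk in $\Gamma_n$, where $n\ge2$. Suppose that the head visits both $1$ and $n$, and that the state of $c_0$ does not occur again. Let $A:F_{c_0}\to F_{c_N}$ be the product of the maps $A_\mu(i)$ along the walk, extended by zero to $V_n$. Then $A$ and $A^*$ are restrictions to $V_n$ of elements of $\mathfrak k_n$.*

*Proof.* Put $T_\mu=\sum_iA_\mu(i)$. For $\mu=(u_1u_2,v_1v_2)$ we have
$$\Big[\sum_if(i),\,T_\mu\Big]=\big(3^{\nu(v_1)}+3^{\nu(v_2)}-3^{\nu(u_1)}-3^{\nu(u_2)}\big)T_\mu .$$
On the head track, $\mu$ is $pR\to Lp'$ or $Lp\to p'R$ with $p\ne p'$. So the four letters are distinct. By uniqueness of balanced ternary expansions, the eigenvalue determines $\{u_1,u_2\}$ and $\{v_1,v_2\}$, and the head track determines their order. Different moves therefore have different eigenvalues. Since $\sum_ih(i)=\sum_\mu T_\mu$, each $T_\mu$ lies in $\mathfrak k_n$.

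Let $\mu_1,\dots,\mu_N$ be the moves of the walk, and put $X_j=T_{\mu_j}\cdots T_{\mu_1}$ on $V_n$. The operator $X_j$ kills $F_c$ unless $c$ has the state of $c_0$, whereas $T_{\mu_{j+1}}$ produces a different state. Hence $X_jT_{\mu_{j+1}}=0$ and $X_{j+1}=[T_{\mu_{j+1}},X_j]$. By induction, $X_N$ is a restriction of an element of $\mathfrak k_n$.

Suppose that $X_NF_c\ne0$. The moves prescribe the displacements of the head, and these span the whole interval. So the head of $c$ is on the same cell as that of $c_0$. Each letter of $c$ is then prescribed by the first move involving its cell, whence $c=c_0$. Thus $X_N=A$. The statement for $A^*$ follows by taking adjoints. ∎

Next we choose the automaton. Let $t$ be an integer-valued function with $1\le t(k)\le k-1$ for $k\ge2$, and put $t^*(n)=\max_{2\le k\le n}t(k)$.

Consider a deterministic automaton with distinguished pebbles $\ell,r,z$ and a distinguished state $p_0$. Call the pebbles other than $\ell,r$ **movable**. A **checkpoint at $x$** is a configuration in state $p_0$ with the head and all movable pebbles at $x$. We say that the automaton **counts to $t$** if the following hold.

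(C1) No instruction moves $\ell$ or $r$.

(C2) The instructions that move $z$ are exactly those that enter $p_0$. Each of them carries all movable pebbles one cell to the right.

Thus the run from a checkpoint at $x$ either never moves $z$ or reaches the checkpoint at $x+1$. In the second case the checkpoint **succeeds**.

(C3) A checkpoint of length $k$ at $x$, with $\ell$ at $a$ and $r$ at $b$, succeeds if and only if
$$1\le a\le x<b\le k\quad\text{and}\quad x-a+1<t(b-a+1).$$
Whenever the first of these conditions holds, the run visits $a$ and $b$ before $z$ is moved.

**Lemma 3.3.** *If $t(k)$ is computable in space $O(\log k)$, then some automaton counts to $t$.*

*Proof.* From a checkpoint at $x$, the head looks for $\ell$ on the cells $x,x-1,\dots$ and returns to $z$. It then looks for $r$ on the cells $x+1,x+2,\dots$ and returns to $z$. If a search fails, the run stops at an end of the interval.

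Otherwise the automaton evaluates the predicate $y+1<t(k)$ by Theorem 2.4, with designated pebbles $\ell,z,r$. If the predicate is false, it stops. If it is true, it carries all movable pebbles one cell to the right and enters $p_0$. This last instruction is provided only for sets $S$ containing all movable pebbles. ∎

Fix an automaton that counts to $t$, and an integer $\kappa\ge2$. Add **side states** $o_0,\dots,o_{\kappa+1}$ and the instructions
$$(p_0,S;\,o_j,+1,\varnothing)\qquad\text{for all }S\text{ containing every movable pebble}.$$
No instruction starts in a side state. A configuration in a side state therefore has at most one neighbour, and this neighbour is a checkpoint. The words "run" and "successor" will always refer to the original instructions.

Take $F_\sigma=\mathbb C^\kappa$ for all $\sigma$, and call this space the **register** of a cell. For the original steps let $A_\mu$ be the identity on both registers. For a step into $o_j$ let $A_\mu=B_j\otimes1$, where
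$$B_0=1,\qquad B_j=E_{jj}\quad(1\le j\le\kappa),\qquad B_{\kappa+1}=J=\sum_{i,j}E_{ij}.$$
So a register is acted on only when the head leaves or re-enters a checkpoint on its cell through a side state.

**Proposition 3.4.** *For the resulting pair (3.2) there is a constant $C$ such that*
$$\kappa^{2t(n)}\le\lambda(\mathfrak k_n)\le\dim\mathfrak g_n\le n^C\kappa^{2t^*(n)}\qquad(n\ge2).$$

*Proof.* We begin with the upper bound.

**Claim 1.** *The checkpoints in a connected component of $\Gamma_k$ occupy at most $t^*(k)$ cells.*

*Proof of Claim 1.* Delete the configurations in side states. This does not disconnect the remaining vertices of the component, and each of these has at most one successor. As in Post's argument [P], "the runs from $c$ and $c'$ meet" is then an equivalence relation. It holds for adjacent vertices, and hence throughout the component. By (C1), the positions $a,b$ of $\ell,r$ are constant on the component.

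Suppose that the component contains checkpoints at $x$ and $x'$, where $x<x'$. By (C2), the pebble $z$ is at a cell $\ge x'$ when their runs meet. Hence the checkpoints at $x,x+1,\dots,x'-1$ all succeed. By (C3),
$$a\le x<x'\le a+t(b-a+1)-1,\qquad 2\le b-a+1\le k.$$
So either there is at most one checkpoint, or all checkpoints lie in one interval of length at most $t^*(k)$. This proves Claim 1.

Write $V_k=\mathbb C^{\Gamma_k}\otimes(\mathbb C^\kappa)^{\otimes k}$. For each component $W$, the generators of $\mathcal A_k$ preserve $\mathbb C^W\otimes(\mathbb C^\kappa)^{\otimes k}$. On this subspace they act as the identity on every register whose cell carries no checkpoint of $W$. By Claim 1,
$$\dim\mathcal A_k\le\sum_W|W|^2\kappa^{2t^*(k)}\le N_k^2\,\kappa^{2t^*(k)}.\tag{3.3}$$
Since $N_k$ is a polynomial in $k$, the upper bound follows from Lemma 3.1.

**Claim 2.** *The image of $\mathfrak k_n$ in $\operatorname{End}V_n$ contains $\mathfrak{sl}(2\kappa^{t(n)})$.*

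*Proof of Claim 2.* Put $\ell$ at $1$ and $r$ at $n$. Let $c_0$ be the neighbour in state $o_0$ of the checkpoint at $1$. Walk from $c_0$ to that checkpoint, and follow the run through the checkpoints at $1,\dots,t(n)$. From the last of these, continue until the head has visited $1$ and $n$. Call the resulting configuration $c'$.

At the checkpoint at $x$ we may insert any sequence of round trips to the side states $o_j$ with $j\ge1$. Such a trip applies $B_j^2$, that is, $E_{jj}$ or $\kappa J$, to the register at $x$. Products of these matrices span $\operatorname{End}\mathbb C^\kappa$, since $E_{ii}JE_{jj}=E_{ij}$.

All these walks satisfy the hypotheses of Lemma 3.2. Taking linear combinations, we find that the image of $\mathfrak k_n$ contains
$$|c'\rangle\langle c_0|\otimes X\otimes1\quad\text{and}\quad|c_0\rangle\langle c'|\otimes X\otimes1$$
for every operator $X$ on the first $t(n)$ registers. These off-diagonal blocks generate $\mathfrak{sl}(2\kappa^{t(n)})$. This proves Claim 2.

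Hence $\lambda(\mathfrak k_n)\ge4\kappa^{2t(n)}-1\ge\kappa^{2t(n)}$. ∎

**Theorem 3.5.** *Let $m:\mathbb N\to\mathbb Z_{\ge0}$ be nondecreasing and computable in space $O(\log n)$, with $m(n)=O(n)$. Then there are a nearest-neighbour pair with integer matrix entries and a constant $C$ such that, for all $n\ge2$, each of*
$$\dim\mathfrak g_n,\qquad\dim\mathfrak k_n,\qquad\lambda(\mathfrak g_n),\qquad\lambda(\mathfrak k_n)$$
*lies between $2^{m(n)}$ and $n^C2^{m(n)}$.*

*Proof.* Choose $\beta\in\mathbb N$ with $m(k)\le2\beta(k-1)$ for all $k\ge2$. Put $\kappa=2^\beta$ and $t(k)=\max\{1,\lceil m(k)/2\beta\rceil\}$. Then $t^*=t$ and
$$2^{m(n)}\le\kappa^{2t(n)}\le\kappa^2\,2^{m(n)}.$$
Apply Lemma 3.3, Proposition 3.4 and (2.1). ∎

For example, $m(n)=\lfloor\sqrt n\rfloor$ gives $\dim\mathfrak g_n=2^{\sqrt n+O(\log n)}$, and $m(n)=\lfloor\log_2n\rfloor^2$ gives quasi-polynomial growth. In fact there is no computable gap at either end of the intermediate range.

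**Corollary 3.6.** *Let $\varphi:\mathbb N\to\mathbb N$ be computable, nondecreasing and unbounded.*

*a) For some nearest-neighbour pair, $\dim\mathfrak g_n$ grows faster than every polynomial and is at most $n^{\varphi(n)}$ for large $n$.*

*b) For some nearest-neighbour pair, $2^{n/\varphi(n)}\le\dim\mathfrak g_n\le2^{o(n)}$.*

*Proof.* Run a machine printing $\varphi(1),\varphi(2),\dots$ in binary for $\lfloor\log_2n\rfloor$ steps. Let $\psi(n)$ be the integer part of the square root of the last value printed, or $1$ if there is none. Then $\psi$ is nondecreasing, unbounded and computable in space $O(\log n)$, and $\psi(n)^2\le\min\{n,\varphi(n)\}$. Use $m(n)=\psi(n)\lfloor\log_2n\rfloor$ for a), and $m(n)=\max_{k\le n}\lceil k/\psi(k)\rceil$ for b). ∎

A real number is **limit-computable** if it is the limit of a computable sequence of rational numbers. For the two usual numerical invariants of growth, this is the only restriction.

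**Theorem 3.7.** *Let $d_n=2+\dim\mathfrak g_n$. As the local system varies:*

*a) the limits $\lim_n\frac1n\log_2d_n$ are exactly the limit-computable numbers in $[0,\infty)$;*

*b) the limits $\lim_n\frac{\log\log d_n}{\log n}$ are exactly the limit-computable numbers in $[0,1]$.*

*The corresponding upper limits are exactly the numbers in these intervals that are upper limits of computable sequences of rational numbers. All values are attained by nearest-neighbour pairs. The same statements hold with $\mathfrak k_n$ in place of $\mathfrak g_n$.*

*Proof.* Necessity follows from Lemma 2.2 and the bounds $2\le d_n\le q^{2n}+2$.

Conversely, let $\gamma$ be a number in the stated interval that is the limit, or upper limit, of a computable rational sequence $(a_j)$. By truncation we may assume that $0\le a_j\le A$, where $A$ is an integer greater than $\gamma$ in case a), and $A=1$ in case b).

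Run a machine printing this sequence for $\lfloor\log_2k\rfloor$ steps. Let $b_k$ be the last term printed, or $0$ if there is none. The sequence $(b_k)$ runs through all the $a_j$ in order, with repetitions, and $b_k$ is computable in space $O(\log k)$. In the two cases put, respectively,
$$m(n)=\max_{k\le n}\lfloor b_kk\rfloor,\qquad m(n)=\max_{k\le n}2^{\lfloor b_k\lfloor\log_2k\rfloor\rfloor}.$$
Both functions satisfy the hypotheses of Theorem 3.5.

The ratio $m(n)/n$, respectively $\log m(n)/\log n$, is at least $b_n-o(1)$. For any $\gamma'>\gamma$ it is at most $\gamma'$ for large $n$, since $b_k<\gamma'$ for all but finitely many $k$. So this ratio has limit, or upper limit, $\gamma$. Finally, $\log_2d_n=m(n)+O(\log n)$ by Theorem 3.5, and the error term affects neither invariant. ∎

We now pass to qubits, using a synchronizing code of the kind introduced by Gilbert [Gi].

**Proposition 3.8.** *For each $q$ there is an $N$ with the following property. To each nearest-neighbour pair $(f,h)$ on $\mathbb C^q$ there corresponds a local system $(\tilde f,\tilde h)$ on qubits, acting on $N$ and $2N$ sites, such that for $M\ge2N$ and $n=\lfloor M/N\rfloor$,*
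$$\lambda(\mathfrak k_n)\le\lambda(\tilde{\mathfrak k}_M)\le\dim\tilde{\mathfrak g}_M\le M^2\dim\mathfrak g_n.$$

*Proof.* Choose $l\ge1$ with $2^{l-1}\ge q$, and put $N=2l+1$. Assign to the basis vectors of $\mathbb C^q$ distinct codewords $0^l1x1$, where $x\in\{0,1\}^{l-1}$. A codeword ends in $1$ and contains $0^l$ only at its beginning. So two occurrences of codewords at different positions of a binary word never overlap.

Let $\iota:\mathbb C^q\to(\mathbb C^2)^{\otimes N}$ be the corresponding isometry, and set
$$\tilde f=\iota f\iota^*,\qquad\tilde h=(\iota\otimes\iota)\,h\,(\iota\otimes\iota)^*.$$

Consider two translates of these operators whose positions are not congruent modulo $N$. Either they have disjoint supports, or their product is zero in both orders. In each case they commute.

Hence the generators in a nonzero right-nested commutator cover a row of $j\le n$ consecutive blocks of length $N$. Each generator commutes with the projections onto the code spaces of these blocks, and is unchanged on multiplication by the projections for its own blocks. The commutator therefore equals $\iota^{\otimes j}X(\iota^{\otimes j})^*$ for some $X\in\mathfrak g_j$. There are at most $M^2$ such rows, which gives the upper bound.

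For the lower bound, consider the subspace $\iota^{\otimes n}\big((\mathbb C^q)^{\otimes n}\big)\otimes|1\cdots1\rangle$. The translates at positions not congruent to $1$ modulo $N$ vanish on it. The others act as the $f(i)$ and $h(i)$. So $\mathfrak k_n$ is a quotient of $\tilde{\mathfrak k}_M$. ∎

In particular, two fixed linear combinations of Pauli strings and their translates can generate an algebra on $M$ qubits whose dimension and largest simple ideal both have size $2^{\Theta(\sqrt M)}$. This answers the first question of [ACEB] in the negative, even under locality and translation invariance.

**Remark.** Theorem 3.5 also holds on a ring of $n\ge3$ sites. No cyclic word containing a state has all its pairs legal, so a commutator involving all $n$ bonds vanishes and Lemma 3.1 remains valid. The additional term $h(n)$ vanishes on $V_n$, so the lower bound is unchanged.

The polynomial factor in Theorem 3.5 depends on the automaton, and we do not determine which exact polynomial degrees occur. Our systems also have local conserved quantities, namely the projections $\Pi_i$.

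## 4. Undecidability of the growth type

In this section the spin dimension is fixed, and the input is carried by the matrix entries. Let $\omega=\arccos(3/5)$ and $\xi(\phi)=(\cos\phi,\sin\phi)\in\mathbb C^2$.

**Theorem 4.1.** *Let $K\subset\mathbb N$ be recursively enumerable. There are a dimension $q$, a diagonal integer matrix $f$, and symmetric rational matrices $h^{(0)},h^{(1)},h^{(2)}$ such that the nearest-neighbour pair*
$$\big(f,\ h^{(0)}+\cos\vartheta\;h^{(1)}+\sin\vartheta\;h^{(2)}\big),\qquad\vartheta\in\mathbb R,$$
*has the following properties.*

*a) If $\vartheta\notin K\omega+\pi\mathbb Z$, then $\lambda(\mathfrak k_n)\ge4^{n-1}$ for all $n\ge2$.*

*b) If $\vartheta\in K\omega+\pi\mathbb Z$, then $\dim\mathfrak g_n$ is bounded by a polynomial in $n$.*

*Proof.* Fix a machine enumerating $K$. Let $\Phi(k,y)$ say that it prints $y$ within $\lfloor\log_2k\rfloor$ steps. This predicate is decidable in space $O(\log k)$.

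We modify the automaton of Lemma 3.3 for $t(k)=k-1$, using a further movable pebble $z'$. After finding $\ell$ at $a$ and $r$ at $b$, the automaton places $z'$ successively at $a+y$ for $y=1,\dots,b-a$. At each position it evaluates $\Phi(b-a+1,y)$ by Theorem 2.4. Whenever the value is true, it performs a **test**: the head goes to $\ell$, walks right to $z'$, and takes one step to the left. After the last value of $y$ it gathers the movable pebbles at $z$ and proceeds as before. The new automaton still counts to $t$.

A test uses two special states $\tau_0,\tau_1$. The only instructions involving them are of the following three kinds, and none of these carries a pebble.

- *Entry.* From a calling state, on a cell containing $\ell$, move right and enter $\tau_1$.
- *Passage.* From $\tau_i$, on a cell containing neither $\ell$ nor $z'$, move right and enter $\tau_{1-i}$.
- *Exit.* From $\tau_i$, on a cell containing $z'$, move left and enter a return state.

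Here the calling states, the return state and $\tau_0,\tau_1$ are all distinct.

Add side states and registers as in Section 3, with $\kappa=2$. For the letters containing $\tau_0$ or $\tau_1$, give $F_\sigma$ an additional tensor factor $\mathbb C^2$, called the **probe**, which travels with the head. The three kinds of steps act as the identity on the registers. On the probe they act by
$$\text{entry: }1\mapsto\xi(\omega),\qquad\text{passage: }\xi(\phi)\mapsto\xi(\phi+\omega),\qquad\text{exit: }\xi(\phi)\mapsto\sin(\phi-\vartheta).$$
These are linear maps, and (3.2) has the form stated in the theorem. A complete test with $z'$ at $a+y$ multiplies a vector by $\sin(y\omega-\vartheta)$.

a) The runs from checkpoints perform tests only for $y\in K$, and all the corresponding factors are nonzero. So the walks in Claim 2 of Proposition 3.4 give the same operators as before, up to nonzero scalars. Their endpoints carry no probe. Hence $\lambda(\mathfrak k_n)\ge\kappa^{2t(n)}=4^{n-1}$.

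b) Fix $y\in K$ with $\sin(y\omega-\vartheta)=0$. Choose $k_0>y$ such that $\Phi(k,y)$ holds for all $k\ge k_0$. Call a sequence of steps
$$e_0\to e_1\to\cdots\to e_y\to e_{y+1}$$
in $\Gamma_k$ **blocked** if it consists of an entry, $y-1$ passages and an exit.

For $1\le i\le y$, the head of $e_i$ is $i$ cells to the right of $\ell$. Thus every step into $e_1$ is an entry, and for $2\le i\le y$ the only step into $e_i$ comes from $e_{i-1}$. It follows that the sets $\{e_1,\dots,e_y\}$ of two blocked sequences are equal or disjoint.

For each such set, split $e_i$ into two vertices $e_i^+$ and $e_i^-$. Give them the probe spaces $\mathbb C\xi(i\omega)$ and $\xi(i\omega)^\perp$, respectively. Attach the entries to $e_1^+$, join $e_i^\pm$ to $e_{i+1}^\pm$ for $1\le i<y$, and attach the exit to $e_y^-$.

An entry has its image in $\mathbb C\xi(\omega)$, a passage is a rotation by $\omega$, and the exit kills $\xi(y\omega)$. So these maps and their adjoints respect the new graph. Its components give an orthogonal decomposition of $V_k$ that is invariant under $\mathcal A_k$.

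In the new graph each vertex still has at most one successor. The run from a checkpoint is the old run, except that it stops at $e_y^+$ if it enters a blocked sequence. In particular, no checkpoint with $b-a+1\ge k_0$ succeeds. The proof of Claim 1 in Proposition 3.4 now shows that the checkpoints in any component occupy at most $k_0$ cells.

Apart from the registers, the vertices carry spaces of total dimension at most $2N_k$. As in (3.3), we obtain
$$\dim\mathcal A_k\le(2N_k)^2\,4^{k_0}.$$
Lemma 3.1 gives the required polynomial bound. ∎

**Corollary 4.2.** *There is a fixed $q$ for which no algorithm, given a nearest-neighbour pair on $\mathbb C^q$ with rational entries, decides whether $\dim\mathfrak g_n$ is polynomially bounded. This remains so under the promise that the growth is either polynomially bounded or exponential. The same holds for $\mathfrak k_n$, and for local systems of a fixed range on qubits.*

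*Proof.* Take for $K$ the halting set, and put $\vartheta=e\omega$ with $e\in\mathbb N$. The numbers $\cos e\omega$ and $\sin e\omega$ are rational and computable from $e$.

Since $2\cos\omega=6/5$ is not an algebraic integer, $\omega/\pi$ is irrational. Hence $e\omega\in K\omega+\pi\mathbb Z$ if and only if $e\in K$. By Theorem 4.1 and (2.1), the dimensions of both algebras are polynomially bounded if $e\in K$, and exponential otherwise. The statement for qubits follows from Proposition 3.8. ∎

Thus an effective classification like that of Pauli Lie algebras, from which the growth type could be read off, cannot exist for linear combinations of Pauli strings.
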